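\documentclass{amsart}
\usepackage{amssymb}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Out{\operatorname{Out}}
\newcommand\Comm{\operatorname{Comm}}
\newcommand\MCG{\operatorname{MCG}}
\newcommand\Alt{\operatorname{Alt}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Z{\mathbb Z}
\newcommand\FS{\mathcal S}
\newcommand\K{\mathcal K}
\newcommand\M{\mathcal M}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\begin{document}
\title{On Abelian quotients of abstract commensurators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We prove that if a group splits over a separable subgroup whose
  center acts nontrivially on the Bass-Serre tree, then its abstract
  commensurator maps onto a free Abelian group of infinite rank.

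  This covers every residually finite word-hyperbolic group with
  infinite outer automorphism group. Without residual finiteness, we
  show that the commensurator of such a group can be finitely generated
  only if, for almost all primes $p$, all finite quotients of the group
  have cyclic Sylow $p$-subgroups.

  For a closed hyperbolic surface group we compute the abelianization
  of the commensurator, and show that its commutator subgroup is simple.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a group. Identify two isomorphisms between finite-index
subgroups of $G$ whenever they agree on some subgroup of finite index.
Under composition, the resulting classes form the \emph{abstract
  commensurator} $\Comm(G)$. It does not change when $G$ is replaced by
a subgroup of finite index.

Bartholdi and Bogopolski~\cite{BB} proved that $\Comm(G)$ is not
finitely generated for many groups with unique roots that split over
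$1$ or $\Z$. Their examples include non-Abelian free groups, hyperbolic
surface groups, and the torsion-free word-hyperbolic groups that have
infinite $\Out(G)$ and map onto $\Z\times\Z$.

Much more is now known about free groups and surface groups.
Caprace~\cite[Theorem~A.2]{Cap} showed that their commensurators have a
smallest nontrivial normal subgroup, and that it is simple. Barnea,
Ershov, Le Boudec, Reid, Vannacci and Weigel~\cite{BE} showed that it
has infinite index, by comparing composition factors of finite
quotients. Le Boudec~\cite{LB} turned this idea into a homomorphism
\[d:\Comm(G)\to\Z^{(\FS)},\]
defined for every group $G$, where $\Z^{(\FS)}$ is the free Abelian
group on the set $\FS$ of isomorphism classes of finite simple groups.
He proved that for free groups and surface groups the image of $d$ is
\[\K=\Bigl\{(x_S)\in\Z^{(\FS)}:\prod_{S\in\FS}|S|^{x_S}=1\Bigr\},\]
which is free Abelian of infinite rank. He also found the kernel of $d$
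for free groups, and obtained free Abelian quotients of the relative
commensurators of tree lattices.

The computation of the image uses the fact that, in a free group or an
orientable surface group, subgroups of equal finite index are
isomorphic. Nothing of the kind holds for a general amalgamated product.
We show that a splitting is nevertheless enough. We say that $G$
\emph{splits over} $C$ if $G=A\ast_C$, or $G=A\ast_CB$ with $A\neq C\neq
B$. A subgroup is \emph{separable} if it is an intersection of subgroups
of finite index.

\begin{mainthm}\label{main:split}
  Let $G$ split over a separable subgroup $C$, and suppose that some
  conjugate of the center of $C$ is not contained in $C$. Then
  $d(\Comm(G))\supseteq\K$. In particular, $\Comm(G)$ maps onto a free
  Abelian group of infinite rank.
\end{mainthm}

Thus $\Comm(G)$ is not even generated by finitely many conjugacy
classes. The group $C$ need not be cyclic or Abelian, and nothing is
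assumed about roots, torsion, finite generation or the abelianization of
$G$. Separability can be weakened to a condition on a single finite
quotient; see Theorem~\ref{thm:quot}.

Using theorems of Guirardel and Levitt~\cite{GL} and of
Lazarovich~\cite{Laz}, we deduce

\begin{maincor}\label{main:hyp}
  Let $G$ be a residually finite word-hyperbolic group, and suppose that
  some finite-index subgroup of $G$ has infinite outer automorphism
  group. Then $d(\Comm(G))=\K$, so $\Comm(G)$ maps onto a free Abelian
  group of infinite rank.
\end{maincor}

\noindent Other classes of groups are covered as well:

\begin{maincor}\label{main:ex}
  The conclusion of Theorem~\ref{main:split} holds for
  \begin{enumerate}
  \item finitely generated residually finite groups with infinitely many
    ends;
  \item non-Abelian right-angled Artin groups;
  \item fundamental groups of closed orientable irreducible
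    $3$-manifolds that contain an embedded incompressible torus, provided
    the group is not virtually solvable.
  \end{enumerate}
\end{maincor}

Word-hyperbolic groups that are not residually finite have recently been
constructed~\cite{OAI}. The next result applies to them too. It contains
the theorem on hyperbolic groups in~\cite[Corollary~2]{BB}, allows
torsion, and weakens the hypothesis that $G$ map onto $\Z\times\Z$.

\begin{mainthm}\label{main:sylow}
  Let $G$ be a word-hyperbolic group, and suppose that some finite-index
  subgroup of $G$ has infinite outer automorphism group. Suppose also
  that, for infinitely many primes $p$, some finite quotient of $G$ has a
  noncyclic Sylow $p$-subgroup. Then $\Comm(G)$ is not finitely
  generated.
\end{mainthm}

The hypothesis on finite quotients holds if $G$ virtually maps onto
$\Z\times\Z$. It cannot simply be omitted; see Section~\ref{sec:ex}.

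Finally, we determine the kernel of $d$ for surface groups, a case that
is left incomplete in~\cite{LB}.

\begin{mainthm}\label{main:surf}
  Let $G$ be the fundamental group of a closed surface of negative Euler
  characteristic, and let $\M\leqslant\Comm(G)$ be generated by the
  orientation-preserving automorphisms of the finite-index subgroups of
  $G$ that correspond to orientable covers. Then $\M$ is simple, it lies
  in every nontrivial normal subgroup of $\Comm(G)$, and
  \[\Comm(G)/\M\cong\Z/2\Z\times\K.\]
  Hence $\M$ is the commutator subgroup of $\Comm(G)$, and every proper
  quotient of $\Comm(G)$ is Abelian.
\end{mainthm}

Dehn twists of finite-index subgroups, the main tool of~\cite{BB}, lie in
the kernel of $d$. To prove Theorem~\ref{main:split} we use instead a
fraction of a twist. It reglues a finite cover along one edge, and so
preserves its fundamental group, but it can turn the monodromy group into
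a full alternating or symmetric group. The next section makes this into a
criterion.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Commensurators with free Abelian quotients}\label{sec:crit}

We first recall the homomorphism $d$ of~\cite{LB}, in a form that does
not require subnormal subgroups. For a finite group $Q$, let
$[Q]\in\Z^{(\FS)}$ be the sum of its composition factors, with
multiplicity. For a subgroup $U$ of finite index in $G$, set
\[\delta(G,U)=[G/N]-[U/N],\]
where $N\leqslant U$ is any normal subgroup of finite index in $G$. By the
Jordan-H\"older theorem this does not depend on $N$, and
$\delta(G,U')=\delta(G,U)+\delta(U,U')$ for $U'\leqslant U$. For an
isomorphism $\varphi:U\to V$ between finite-index subgroups, set
\[d(\varphi)=\delta(G,V)-\delta(G,U).\]
By additivity of $\delta$, this is unchanged when $\varphi$ is
restricted, or when $G$ is replaced by a finite-index subgroup containing
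$U$ and $V$. So $d$ is a homomorphism on $\Comm(G)$, and we may pass
freely to finite-index subgroups of $G$ when studying it.

Note that $d(\varphi)\in\K$ if and only if $|G:U|=|G:V|$. The group $\K$
has as a basis the elements $[S]-[\Z/|S|\Z]$, with $S$ non-Abelian and
simple. If $d(\Comm(G))\supseteq\K$, then $d(\Comm(G))$ is a subgroup of
infinite rank in a free Abelian group, and so is itself free Abelian of
infinite rank.

In this section, actions on finite sets are on the right.

\begin{lem}\label{lem:reglue}
  Let $H=\langle L,t\mid t^{-1}ct=\psi(c),\ c\in C\rangle$ be an HNN
  extension of $L$, and let $z$ be central in $C$. Let $H$ act
  transitively on a finite set $\Omega$, let $\Delta\subseteq\Omega$ be
  $C$-invariant, and let $\sigma$ be the permutation that agrees with $z$
  on $\Delta$ and is trivial elsewhere. Then
  \[\omega\ast l=\omega l\quad(l\in L),\qquad \omega\ast t=(\omega\sigma)t\]
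  defines another transitive action of $H$ on $\Omega$. The stabilizers
  of a point under the two actions are isomorphic.
\end{lem}
\begin{proof}
  Let $\varepsilon$ be the indicator function of $\Delta$. The
  permutation $(\omega,h)\mapsto(\omega
  z^{\varepsilon(\omega)},hz^{\varepsilon(\omega)})$ of $\Omega\times H$
  commutes with the diagonal right action of $C$. Therefore
  \[(\omega,h)\ast l=(\omega l,hl),\qquad
  (\omega,h)\ast t=(\omega z^{\varepsilon(\omega)}t,\,hz^{\varepsilon(\omega)}t)\]
  respects the relations of $H$ and defines an action. It commutes with
  left multiplication on the second factor, so it has the form
  $(\omega,h)\ast g=(\omega\ast g,h\,\alpha(\omega,g))$. This gives the
  action $\ast$ on $\Omega$, together with a map $\alpha:\Omega\times
  H\to H$ such that
  \[\alpha(\omega,gg')=\alpha(\omega,g)\,\alpha(\omega\ast g,g'),\qquad
  \omega\ast g=\omega\,\alpha(\omega,g).\]
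  The second identity holds for all $g$ because it holds for generators.

  Apply the same construction to the action $\ast$, with $z^{-1}$ in
  place of $z$. We recover the original action, together with a map
  $\beta$ such that $\beta(\omega,l)=l$,
  $\beta(\omega,t)=z^{-\varepsilon(\omega)}t$, and
  \[\beta(\omega,gg')=\beta(\omega,g)\,\beta(\omega g,g'),\qquad
  \omega g=\omega\ast\beta(\omega,g).\]
  In particular the two actions have the same orbits.

  The map $\gamma(\omega,g)=\beta(\omega,\alpha(\omega,g))$ satisfies
  $\gamma(\omega,gg')=\gamma(\omega,g)\gamma(\omega\ast g,g')$. Moreover
  $\gamma(\omega,l)=l$ and
  $\gamma(\omega,t)=z^{\varepsilon(\omega)}z^{-\varepsilon(\omega)}t=t$.
  Hence $\gamma(\omega,g)=g$ for all $g$. By symmetry
  $\alpha(\omega,\beta(\omega,g))=g$. So $\alpha(\omega,\cdot)$ and
  $\beta(\omega,\cdot)$ restrict to mutually inverse homomorphisms between
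  the two stabilizers of $\omega$.
\end{proof}

We use the fact that every finite simple group is generated by two
elements~\cite{AG}.

\begin{thm}\label{thm:crit}
  Let
  \[H=\langle A,t_0,t_1,t_2\mid t_j^{-1}ct_j=\psi_j(c),\ c\in C_j,\ j=0,1,2\rangle\]
  be an HNN extension of $A$ with three stable letters. Suppose that, for
  some prime $p$, there is a homomorphism $\theta:H\to\Z/p\Z$ that
  vanishes on $C_1$ and $C_2$ but not on the center of $C_0$.

  Then $d(\Comm(H))\supseteq\K$.
\end{thm}
\begin{proof}
  Choose $z$ central in $C_0$ with $\theta(z)=1$. Let $P=\langle
  x_1,x_2\rangle$ be a nontrivial finite group, and set
  $\Omega=P\times\Z/p\Z$ and $n=p|P|$. Let $g\in A\cup\{t_0\}$ act by
  $(x,i)\mapsto(x,i+\theta(g))$. For $j=1,2$, let $t_j$ send $(x,0)$ to
  $(xx_j,0)$ and fix the other points. The relations of $H$ hold, since
  $C_j$ and $\psi_j(C_j)$ act trivially for $j=1,2$.

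  The image of $H$ in $\Sym(\Omega)$ is the wreath product
  $R=P\wr\Z/p\Z$. It is transitive, with point stabilizers isomorphic to
  $P^{p-1}$. So the stabilizer $U\leqslant H$ of a point satisfies
  \[\delta(H,U)=[P]+[\Z/p\Z].\]

  Apply Lemma~\ref{lem:reglue} with $L=\langle A,t_1,t_2\rangle$,
  $t=t_0$ and $\Delta=\{1\}\times\Z/p\Z$. Let $R^*\leqslant\Sym(\Omega)$
  be the image of the new action. Already $L$ maps onto $R$, so
  $R^*=\langle R,\sigma\rangle$, where $\sigma$ is a $p$-cycle on
  $\Delta$. Conjugating $\sigma$ by $P^p\leqslant R$, we find in $R^*$ all
  the cycles
  \[\bigl((y_0,0),(y_1,1),\dots,(y_{p-1},p-1)\bigr),\qquad y_i\in P.\]
  If two of these differ in exactly one entry, their quotient is a
  $3$-cycle. In this way we obtain a $3$-cycle on every set
  $\{(x,i),(y,i),(w,i+1)\}$ with $x\neq y$. These $3$-cycles generate a
  transitive group, and a transitive group generated by $3$-cycles is
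  alternating. So $R^*$ is $\Alt(\Omega)$ or $\Sym(\Omega)$. In both cases
  the new point stabilizer $V\leqslant H$ satisfies
  \[\delta(H,V)=[\Alt(n)]-[\Alt(n-1)].\]

  By Lemma~\ref{lem:reglue} there is an isomorphism $\varphi_P:U\to V$,
  and
  \[d(\varphi_P)=[\Alt(n)]-[\Alt(n-1)]-[P]-[\Z/p\Z].\]
  Now let $S$ be a non-Abelian finite simple group. The choices
  $P=\Z/|S|\Z$ and $P=S$ give the same $n$. Subtracting the two values
  shows that $[S]-[\Z/|S|\Z]$ is in the image of $d$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Amalgamated products and HNN extensions}

We now look for finite-index subgroups to which Theorem~\ref{thm:crit}
applies. Actions on trees are on the left and without inversions, and
$G_v$, $G_e$ denote stabilizers; see~\cite{Se}.

\begin{prop}\label{prop:tree}
  Let $G$ act on a tree $T$ with finite quotient. Let $N$ be a normal
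  subgroup of finite index, set $X=N\backslash T$, and let $e$ be an edge
  of $T$ whose image $\bar e$ does not separate $X$. Suppose that some
  $z\in G_e$ centralizes $N\cap G_e$ and acts nontrivially on $H_1(X;\Z)$.

  Then $d(\Comm(G))\supseteq\K$.
\end{prop}
\begin{proof}
  Replacing $z$ by a power, we may assume that it acts on $H_1(X;\Z)$ with
  prime order $p$. The rank $b$ of $H_1(X;\Z)$ is at least $2$. Indeed, if
  $b=1$ then the unique embedded cycle of $X$ contains $\bar e$, which $z$
  fixes, and so $z$ acts trivially on homology.

  Choose a prime $m>2p+1$ such that $z$ acts nontrivially on
  $D=H_1(X;\Z/m\Z)$. Sending $n\in N$ to the class of the projection of a
  path from a vertex $v$ to $nv$ gives a $G$-equivariant epimorphism
  $N\to D$, which kills the vertex stabilizers of $N$. Its kernel $N'$ is
  normal in $G$, and $X'=N'\backslash T$ is the regular cover of $X$ with
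  group $D$. Let $e'$ be the image of $e$ in $X'$. The lifts of $\bar e$
  are the edges $ue'$ with $u\in D$, and $z(ue')=(z\cdot u)e'$.

  The graph $X\setminus\bar e$ is connected, and its homology has index
  $m$ in $D$. Its preimage in $X'$ therefore has $m$ components. They are
  arranged in a circle, and consecutive ones are joined by $m^{b-1}\geq m$
  lifts of $\bar e$. So $X'$ stays connected when any $2p+1$ lifts of
  $\bar e$ are deleted.

  At least $m^b-m^{b-1}>2p$ elements of $D$ are moved by $z$. Choose two
  of them, $u_1$ and $u_2$, in different $\langle z\rangle$-orbits, and
  set $H=N'\langle z\rangle$. The edges $e',u_1e',u_2e'$ have distinct
  images in $H\backslash T=\langle z\rangle\backslash X'$. The preimage of
  these three edges in $X'$ consists of $2p+1$ lifts of $\bar e$, so their
  complement in $H\backslash T$ is connected. Hence $H$ is an HNN
  extension with three stable letters. We may take $C_0=H_e$, while $C_j$
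  for $j=1,2$ is conjugate in $H$ to the stabilizer of an edge above
  $u_je'$.

  The action of $H$ on $H_1(X;\Z)$ gives a homomorphism
  $\theta:H\to\Z/p\Z$ with $\theta(N')=0$ and $\theta(z)\neq0$. The
  element $z$ is central in $C_0=(N'\cap G_e)\langle z\rangle$. If
  $nz^i$, with $n\in N'$, fixes an edge above $u_je'$, then $z^i\cdot
  u_j=u_j$, so $p$ divides $i$. Thus $\theta$ vanishes on $C_1$ and $C_2$,
  and Theorem~\ref{thm:crit} applies to $H$.
\end{proof}

\begin{thm}\label{thm:quot}
  Let $G$ be $A\ast_C$ or $A\ast_CB$. Suppose that $G$ has a normal
  subgroup $N$ of finite index such that
  \begin{enumerate}
  \item if $G$ is an amalgamated product, $NC$ contains neither $A$ nor
    $B$;
  \item some $z\in C$ centralizes $N\cap C$ and has a conjugate outside
    $NC$.
  \end{enumerate}
  Then $d(\Comm(G))\supseteq\K$.
\end{thm}
\begin{proof}
  Let $T$ be the Bass-Serre tree and $e$ an edge with stabilizer $C$. The
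  edges of $X=N\backslash T$ form the transitive $G$-set $G/NC$. Every
  vertex of $X$ has valence at least $2$: this follows from~(1) for an
  amalgamated product, while for an HNN extension each vertex has an
  incoming and an outgoing edge. So $X$ contains an embedded cycle, and by
  transitivity every edge lies on one. In particular, the image of $e$
  does not separate $X$.

  Suppose that $z$ acts trivially on $H_1(X;\Z)$. Then it preserves every
  embedded cycle together with its orientation. If it fixes a vertex, it
  therefore fixes pointwise all embedded cycles through that vertex, and
  so all edges at that vertex. Since $X$ is connected and $z$ fixes $e$,
  it acts trivially on $X$. This contradicts~(2). We conclude by
  Proposition~\ref{prop:tree}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:split}]
  Choose $z$ central in $C$ and $g\in G$ with $g^{-1}zg\notin C$. For an
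  amalgamated product, choose also $a\in A\setminus C$ and $b\in
  B\setminus C$. Since $C$ is separable, there is a normal subgroup $N$ of
  finite index such that $NC$ contains none of $g^{-1}zg,a,b$. Apply
  Theorem~\ref{thm:quot}.
\end{proof}

For residually finite groups and virtually Abelian $C$, separability can
usually be dispensed with.

\begin{cor}\label{cor:abelian}
  Let $G$ be residually finite, with no infinite Abelian normal subgroup.
  Suppose that $G$ splits over an infinite virtually Abelian subgroup $C$.
  If the splitting is $A\ast_CB$, suppose also that neither $A$ nor $B$ is
  virtually Abelian. Then $d(\Comm(G))\supseteq\K$.
\end{cor}
\begin{proof}
  Let bars denote closures in the profinite topology of $G$, and let $C_1$
  be an Abelian subgroup of finite index in $C$. Then $\overline{C_1}$ is
  Abelian, and has finite index in $\overline C$. So in the amalgamated
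  case $\overline C$ contains neither $A$ nor $B$. Moreover
  $\overline{C_1}$ is open in $\overline C$, so $N_0\cap\overline C$ is
  Abelian for some normal subgroup $N_0$ of finite index in $G$.

  The normal closure of $N_0\cap C$ is infinite, hence non-Abelian, hence
  not contained in $N_0\cap\overline C$. So some $z\in N_0\cap C$ has a
  conjugate outside $\overline C=\bigcap_NNC$. Theorem~\ref{thm:quot} now
  applies to every sufficiently small $N\leqslant N_0$.
\end{proof}

\begin{cor}\label{cor:free}
  If $A$ has a finite quotient $Q_1$ of order at least $3$, and $B$ has a
  nontrivial finite quotient $Q_2$, then $d(\Comm(A\ast B))\supseteq\K$.
\end{cor}
\begin{proof}
  The kernel $H$ of $A\ast B\to Q_1\times Q_2$ acts on the Bass-Serre tree
  with trivial edge stabilizers. The quotient graph has first Betti number
  $(|Q_1|-1)(|Q_2|-1)\geq2$. So $H=L\ast\langle z\rangle\ast\langle
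  t\rangle$, with $z,t$ of infinite order. This is an HNN extension of
  $L\ast\langle z\rangle\ast\langle t^{-1}zt\rangle$ over $C=\langle
  z\rangle$. Apply Theorem~\ref{thm:quot} to $H$, taking for $N$ the
  kernel of the map $H\to\Sym(3)$ given by $L\mapsto1$, $z\mapsto(12)$ and
  $t\mapsto(123)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Word-hyperbolic groups}

We use the following refinement of Paulin's theorem.

\begin{thm}[{\cite[Theorem~1.2]{GL}}]\label{thm:GL}
  A word-hyperbolic group $G$ has infinite $\Out(G)$ if and only if it
  splits over a subgroup $C$ that is maximal among the virtually cyclic
  subgroups with infinite center.
\end{thm}

Fix such $G$ and $C$, and a central element $z\in C$ of infinite order.
The group $G$ is not virtually cyclic, since $\Out(G)$ is infinite. Recall
that in a word-hyperbolic group the centralizer of an infinite cyclic
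subgroup, and also its relative commensurator, is virtually cyclic. This
has two consequences:
\begin{itemize}
\item[(a)] by maximality, $C$ is the centralizer of $z^k$ for every
  $k\neq0$;
\item[(b)] $C$ is not commensurated by $G$, and some conjugate of $z$ lies
  outside $C$.
\end{itemize}

\begin{proof}[Proof of Corollary~\ref{main:hyp}]
  We may assume that $\Out(G)$ is infinite. If $g\notin C$, then
  $[g,z]\neq1$ by~(a). In a finite quotient where this commutator
  survives, the image of $g$ is outside that of $C$. So $C$ is separable,
  and $d(\Comm(G))\supseteq\K$ by~(b) and Theorem~\ref{main:split}.

  The reverse inclusion follows from Lazarovich's
  theorem~\cite[Theorem~A]{Laz} that isomorphic finite-index subgroups of
  a non-elementary word-hyperbolic group have the same index.
\end{proof}

For Theorem~\ref{main:sylow} we return to the obstruction found by
Bartholdi and Bogopolski.

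\begin{lem}[{see \cite[Lemma~2.5]{BB}}]\label{lem:BB}
  Let $G$ be any group. If $\Comm(G)$ is finitely generated, there is an
  integer $n$ such that every element of $\Comm(G)$ has a representative
  whose domain is joined to $G$ by a chain of subgroups with successive
  indices at most $n$. In particular, the index of this domain has no
  prime factor greater than $n$.
\end{lem}

Let $\iota(g)\in\Comm(G)$ be the class of $x\mapsto gxg^{-1}$. For
$\varphi\in\Comm(G)$, consider the subgroup
\[G_\varphi=\{g\in G:\varphi\,\iota(g)\,\varphi^{-1}\in\iota(G)\}.\]
It contains the domain of every representative of $\varphi$.

\begin{lem}\label{lem:twist}
  With $G$ and $C$ as in Theorem~\ref{thm:GL}, there is a virtually cyclic
  subgroup $C'\geqslant C$ with the following property. For every normal
  subgroup $N$ of finite index in $G$, some automorphism $\tau$ of $NC$
  satisfies $G_\tau\leqslant NC'$.
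\end{lem}
\begin{proof}
  Let $T$ be the Bass-Serre tree and $e$ an edge with stabilizer $C$, going
  from $v_0$ to $w_0$. By~(b), $G_{v_0}$ and $G_{w_0}$ are not both
  virtually cyclic. If one of them is, then the splitting is an amalgamated
  product; we arrange that this one is $G_{w_0}$, and set $C'=G_{w_0}$.
  Otherwise we set $C'=C$.

  Orient $T$ by the translates of $e$, and write $z_f=gzg^{-1}$ for
  $f=ge$. Set $H=NC$, and let $\varepsilon$ be the indicator function of
  the orbit $He=Ne$. For vertices $v,w$, let $c(v,w)\in H$ be the ordered
  product of the elements $z_f^{\pm\varepsilon(f)}$ along a path from $v$
  to $w$, the sign recording the direction in which $f$ is crossed. Then
  $c(u,v)c(v,w)=c(u,w)$, and $c(hv,hw)=hc(v,w)h^{-1}$ for $h\in H$. Put
  \[\gamma_v=c(v_0,v),\qquad \tau(h)=\gamma_{hv_0}h.\]
  The two identities show that $\tau$ is an endomorphism of $H$, and that
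  \begin{equation}\label{eq:local}
    \tau(x)=\gamma_vx\gamma_v^{-1}\qquad\text{for }x\in H\cap G_v.
  \end{equation}
  Consider the splitting of $H$ over $C$ obtained by collapsing all edges
  outside $He$. The map $\tau$ is the identity on the vertex group
  containing $H_{v_0}$, and either conjugates the other vertex group by $z$
  or multiplies the stable letter by $z$. So $\tau$ is a Dehn twist, and in
  particular an automorphism.

  Let $g\in G_\tau$. There is $g'\in G$ such that
  $\tau(gxg^{-1})=g'\tau(x)g'^{-1}$ for all $x$ in a subgroup of finite
  index. By~\eqref{eq:local}, the element
  \[u_v=\gamma_v^{-1}g'^{-1}\gamma_{gv}\,g\]
  centralizes a finite-index subgroup of $G_v$. Hence $u_v$ has finite
  order unless $G_v$ is virtually cyclic, and by~(a) it lies in $G_f$ for
  each edge $f$ at $v$. If $f$ goes from $v$ to $w$, then
  $\gamma_w=\gamma_vz_f^{\varepsilon(f)}$ and
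  $\gamma_{gw}=\gamma_{gv}\,gz_f^{\varepsilon(gf)}g^{-1}$. Therefore
  \begin{equation}\label{eq:edge}
    u_w=z_f^{-\varepsilon(f)}u_vz_f^{\varepsilon(gf)}
    =u_v\,z_f^{\varepsilon(gf)-\varepsilon(f)}.
  \end{equation}
  Since $C$ is virtually cyclic with infinite center, there is a
  homomorphism $\lambda:C\to\Z$ with $\lambda(z)\neq0$.

  \medskip

  {\it Case 1.} Suppose that $G_{w_0}$ is not virtually cyclic. Then
  $\lambda(u_{v_0})=\lambda(u_{w_0})=0$, and~\eqref{eq:edge} gives
  $\varepsilon(ge)=\varepsilon(e)=1$. So $g\in NC$.

  \medskip

  {\it Case 2.} Suppose that $C'=G_{w_0}$ is virtually cyclic. Some power
  $z^k\neq1$ generates a normal subgroup of $C'$. By~(a), $C$ has index $2$
  in $C'$, and any $b\in C'\setminus C$ inverts $z^k$. So the edge $f=be$
  ends at $w_0$ and has stabilizer $C$, and $\lambda(z_f)=-\lambda(z)$. The
  stabilizers of the initial vertices of $e$ and $f$ are not virtually
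  cyclic.

  If $g\notin NC'$, then $gw_0\notin Nw_0$, so
  $\varepsilon(ge)=\varepsilon(gf)=0$. Applying~\eqref{eq:edge} to $e$ and
  to $f$, we get
  \[-\lambda(z)=\lambda(u_{w_0})=\varepsilon(f)\lambda(z).\]
  This is impossible, since $\varepsilon(f)\in\{0,1\}$. So $g\in NC'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:sylow}]
  In a finite group, a subgroup of index less than $p$ contains a Sylow
  $p$-subgroup. So the hypothesis on finite quotients passes to subgroups
  of finite index, and we may assume that $\Out(G)$ is infinite.

  Suppose that $\Comm(G)$ is finitely generated. Take $n$ from
  Lemma~\ref{lem:BB} and $C'$ from Lemma~\ref{lem:twist}. Choose a prime
  $p$ greater than $n$ and $|C':\langle z\rangle|$, and a finite quotient
  $G/N$ with noncyclic Sylow $p$-subgroups. The Sylow $p$-subgroups of
  $NC'/N$ are cyclic, so $p$ divides $|G:NC'|$. By Lemma~\ref{lem:twist},
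  there is $\tau\in\Comm(G)$ such that $p$ divides the index of the domain
  of every representative of $\tau$. This contradicts the choice of $n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Surface groups}

We prove Theorem~\ref{main:surf} in this section. The plan is the one used
for free groups in~\cite{BE} and~\cite{LB}, with the following theorems
replacing the results on free groups that are used there.

\begin{thm}[\cite{Sc}]\label{thm:scott}
  Let $w$ be a nontrivial element of the fundamental group of a closed
  orientable surface. Then $w$ lies in a subgroup of finite index in whose
  covering surface it is represented by a simple closed curve.
\end{thm}

\begin{thm}[{\cite[Theorem~1.1]{LM}}]\label{thm:LM}
  For $g\geq3$, the mapping class group $\MCG_g$ of the closed oriented
  surface of genus $g$ is the normal closure of any nontrivial periodic
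  element other than a hyperelliptic involution.
\end{thm}

\begin{thm}[{\cite[Theorems~1.3 and~6.23]{DT}}]\label{thm:DT}
  Let $S$ be a non-Abelian finite simple group, and let $g$ be large enough
  in terms of $S$. Consider the epimorphisms from the surface group of
  genus $g$ onto $S$, modulo $\Aut(S)$. Taking the image of the fundamental
  class gives a bijection from the set of their $\MCG_g$-orbits to
  $H_2(S;\Z)/\Out(S)$.
\end{thm}

We may assume that $G=\pi_1(\Sigma)$ with $\Sigma$ oriented. This does not
change $\M$, since an automorphism of a finite-index subgroup restricts to
all its characteristic subgroups. In this section $U,V,W$ are finite-index
subgroups of $G$, and $\Sigma_U$ is the oriented cover corresponding to
$U$. We use standard facts on mapping class groups from~\cite{FM}.

An isomorphism $U\to V$ is \emph{positive} if it preserves fundamental
classes. Restriction does not affect this property, so we get a sign
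homomorphism $o:\Comm(G)\to\{\pm1\}$. Isomorphic subgroups have equal index,
by Euler characteristic, and subgroups of equal index are positively
isomorphic. Let $\Aut^+(U)$ be the group of positive automorphisms of $U$;
then $\Aut^+(U)/U$ is the mapping class group of $\Sigma_U$.

Since roots in $G$ are unique, $\Aut^+(U)$ embeds in $\Comm(G)$. We identify
$G$ with $\iota(G)\leqslant\M$. If $U'$ is characteristic and of finite index
in $U$, then $\Aut^+(U)\leqslant\Aut^+(U')$. Given $\varphi\in\Comm(G)$, we can
choose such a $U'$ inside the domain of $\varphi$, and then
$\varphi\Aut^+(U')\varphi^{-1}=\Aut^+(\varphi(U'))$. So $\M$ is normal in
$\Comm(G)$. Clearly $o$ and $d$ are trivial on $\M$.

\begin{lem}\label{lem:simple}
  Every nontrivial subgroup $L\leqslant\Comm(G)$ that is normalized by $\M$
  contains $\M$.
\end{lem}
\begin{proof}
  Take $\varphi\in L\setminus\{1\}$, and $u$ in its domain with
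  $\varphi(u)\neq u$. Then $w=\varphi(u)u^{-1}=\varphi u\varphi^{-1}u^{-1}$ is
  a nontrivial element of $L\cap G$. By Theorem~\ref{thm:scott}, it is
  represented by a simple closed curve in some $\Sigma_W$. If this curve
  separates, pass to a double cover that is connected over both of its
  sides; there the curve lifts to nonseparating curves. So we may assume that
  it is nonseparating. The group $\Aut^+(W)$ is transitive on the elements of
  $W$ represented by nonseparating simple closed curves, and these generate
  $W$. Hence $W\leqslant L$.

  Now let $U$ be arbitrary. Choose $x\in U\cap W$ nontrivial, and a
  characteristic subgroup $U'$ of finite index in $U$ such that $U'\leqslant W$
  and $x^2\notin U'$. Then $\Sigma_{U'}$ has genus at least $3$, and $x$
  induces on it a periodic mapping class of order at least $3$. The normal
  subgroup $L\cap\Aut^+(U')$ of $\Aut^+(U')$ contains $U'$ and $x$, so it is
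  all of $\Aut^+(U')$ by Theorem~\ref{thm:LM}. Therefore
  $\Aut^+(U)\leqslant L$.
\end{proof}

For $U,V$ of equal index, write $U\sim V$ if some, and hence every, positive
isomorphism $U\to V$ belongs to $\M$. This is an equivalence relation. If
$\varphi:U\to V$ is positive and $U'\leqslant U$ has finite index, then
\begin{equation}\label{eq:cancel}
  U\sim V\quad\Longleftrightarrow\quad U'\sim\varphi(U'),
\end{equation}
because $\varphi$ and its restriction are the same element of $\Comm(G)$.

\begin{lem}\label{lem:step}
  If $U$ and $V$ are normal in $W$, and $W/U\cong W/V\cong S$ is simple, then
  $U\sim V$.
\end{lem}
\begin{proof}
  For every finite-index subgroup of $G$ and every $m$, the positive
  automorphisms act transitively on the normal subgroups with quotient
  $\Z/m\Z$. Indeed, an epimorphism onto $\Z/m\Z$ lifts to one onto $\Z$, and
  $\operatorname{Sp}(2g,\Z)$ is transitive on primitive vectors. This settles
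  the case of cyclic $S$.

  Let $S$ be non-Abelian. Choose a large multiple $m$ of $|H_2(S;\Z)|$, and
  $W'\triangleleft W$ with $W/W'\cong\Z/m\Z$. Then $UW'=VW'=W$, so the two
  epimorphisms $W\to S$ restrict to epimorphisms $W'\to S$. The fundamental
  class of $W'$ maps to $m$ times that of $W$, so both restrictions send it to
  $0\in H_2(S;\Z)$. As $\Sigma_{W'}$ has large genus, Theorem~\ref{thm:DT} gives
  an element of $\Aut^+(W')$ carrying $U\cap W'$ to $V\cap W'$. Thus
  $U\cap W'\sim V\cap W'$.

  Both $U/(U\cap W')$ and $V/(V\cap W')$ are cyclic of order $m$. By the first
  paragraph, some positive isomorphism $U\to V$ carries $U\cap W'$ to
  $V\cap W'$. We conclude by~\eqref{eq:cancel}.
\end{proof}

\begin{lem}\label{lem:kernel}
  If $o(\varphi)=1$ and $d(\varphi)=0$, then $\varphi\in\M$.
\end{lem}
\begin{proof}
  Define the \emph{type} of a series $G=U_0\triangleright
  U_1\triangleright\dots\triangleright U_r$ with finite simple factors to be
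  the sequence $(S_1,\dots,S_r)$ of its factors. Every finite-index subgroup of
  $G$ maps onto a free group of rank $2$, and so onto every finite simple
  group. Thus any series can be continued with arbitrarily prescribed factors.

  The $\sim$-class of $U_r$ depends only on the type. Indeed, let $(V_i)$ be
  another series of the same type. By induction there is an isomorphism
  $\psi:U_{r-1}\to V_{r-1}$ in $\M$, and $U_r\sim\psi(U_r)\sim V_r$ by
  Lemma~\ref{lem:step}.

  The class is also independent of the order of the $S_i$. It is enough to
  exchange two consecutive factors $S_i\not\cong S_{i+1}$. A subdirect product
  of these two groups is their full product, so $S_i\times S_{i+1}$ is generated
  by two elements, and is a quotient of $U_{i-1}$. The kernel can be reached
  from $U_{i-1}$ with the two factors in either order. Continuing from it, we
  obtain series of both types that end at the same subgroup.

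  Now choose a finite-index subgroup $N\triangleleft G$ in the domain of
  $\varphi$, and a finite-index subgroup $V\triangleleft G$ inside $\varphi(N)$.
  Then $U=\varphi^{-1}(V)$ is normal in $N$, so $U$ and $V$ are both subnormal
  in $G$. The equality $d(\varphi)=0$ says that series from $G$ to $U$ and to
  $V$ have the same type up to order. Hence $U\sim V$, and $\varphi\in\M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:surf}]
  By Lemma~\ref{lem:simple}, the group $\M$ is simple and lies in every
  nontrivial normal subgroup of $\Comm(G)$. By Lemma~\ref{lem:kernel}, it is the
  kernel of $(o,d)$. The image of $d$ is $\K$, by Corollary~\ref{main:hyp}
  or~\cite[Proposition~3.9]{LB}, and an orientation-reversing automorphism of
  $G$ has $(o,d)=(-1,0)$. So $\Comm(G)/\M\cong\{\pm1\}\times\K$. The last
  assertions follow, since $\Comm(G)$ is not Abelian.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
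\section{Examples}\label{sec:ex}

We first treat the groups listed in the Introduction, and then turn to the
limits of the results on hyperbolic groups.

\begin{proof}[Proof of Corollary~\ref{main:ex}]
  (1) By Stallings' theorem, $G$ splits over a finite subgroup. Choose a normal
  subgroup $N$ of finite index that meets this subgroup trivially. Then $N$ acts
  on the Bass-Serre tree with trivial edge stabilizers and no fixed point. Since
  it has infinitely many ends, it is a nontrivial free product other than
  $\Z/2\Z\ast\Z/2\Z$. Its factors are residually finite, so
  Corollary~\ref{cor:free} applies.

  \medskip

  (2) Let $v,w$ be standard generators of $G$ that do not commute. Let $H$ be
  the kernel of the map $G\to\Z/2\Z$ that sends $v$ to $1$ and the other
  generators to $0$. Let $A$ be generated by $v^2$ and the generators other than
  $v$, and let $C\leqslant A$ be generated by $v^2$ and the neighbours of $v$.
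  Then $H=A\ast_CvAv^{-1}$, and $w\in A\setminus C$.

  Killing all generators except $v$ and its neighbours retracts $H$ onto $C$.
  Since $H$ is residually finite, the retract $C$ is separable. The element
  $v^2$ is central in $C$. Its conjugate $w^{-1}v^2w$ retracts to $v^2$ without
  being equal to it, so lies outside $C$. Apply Theorem~\ref{main:split} to $H$.

  \medskip

  (3) The torus gives a splitting of $G$ over $C\cong\Z^2$. Abelian subgroups of
  Haken $3$-manifold groups are separable~\cite{Ham}. If $C$ were normal, the
  manifold would be a torus bundle or a union of two twisted interval
  bundles~\cite[Theorem~11.1]{He}, and $G$ would be virtually solvable. So some
  conjugate of $C$ is not contained in $C$, and Theorem~\ref{main:split} applies.
\end{proof}

The hypothesis on outer automorphisms cannot be removed from
Corollary~\ref{main:hyp}. A non-arithmetic cocompact lattice in
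$\operatorname{PSL}_2(\mathbb C)$ is residually finite and word-hyperbolic, and
it has finite index in its abstract commensurator by the theorems of Mostow and
Margulis; compare~\cite[Section~5]{BB}.

Some hypothesis on finite quotients is needed too, both in
Corollary~\ref{main:hyp} and in Theorem~\ref{main:sylow}. The following example
depends on recent preprints, which are not used in any proof above.
By~\cite{OAI} and the argument of Kapovich and Wise~\cite{KW}, there is a
nontrivial torsion-free word-hyperbolic group $K$ with no nontrivial finite
quotient; see also~\cite{ST}. The group $G=K\ast K$ is word-hyperbolic.
Conjugating the first factor by its own elements embeds $K$ in $\Out(G)$, so
$\Out(G)$ is infinite. But $G$ has no proper subgroup of finite index. Hence
$\Comm(G)=\Aut(G)$, and automorphism groups of word-hyperbolic groups are
finitely generated~\cite{DG}.

We do not know exactly when $\Comm(G)$ is finitely generated in the remaining
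case: $G$ is word-hyperbolic with infinite $\Out(G)$, and its profinite
completion is infinite but has procyclic Sylow $p$-subgroups for almost all $p$.

\end{document}
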